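\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[A short proof of the singular limits for energy-critical CGL]
{A short proof of the singular limits for energy-critical complex
Ginzburg--Landau equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Xin, and Zheng recently established the inviscid and zero-dispersion
limits of energy-critical complex Ginzburg--Landau equations for $H^1$ data in
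dimensions $3\le d\le6$. We give a short proof of both theorems, including all
their convergence rates. In these dimensions the nonlinearity belongs to
$L^1_tH^1_x$, so the only dispersive input needed is the homogeneous Strichartz
estimate for the free Schr\"odinger group. In particular, the uniform retarded
double-endpoint estimate can be dispensed with. For the inviscid limit we
average the limiting solution in time. This bounds the error by the modulus of
continuity of that solution at $t=0$, and yields both the convergence and its
rate without persistence of higher regularity.

\medskip
\noindent\textbf{Keywords}: Complex Ginzburg--Landau equation, inviscid limit,
zero-dispersion limit, Steklov average.

\smallskip
\noindent\textbf{Mathematics Subject Classification (2020).} 35Q56, 35B25, 35Q55.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two singular limits of the energy-critical complex
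Ginzburg--Landau (CGL) equation. Their strong convergence for $H^1$ data was
proved by Gao, Xin, and Zheng~\cite{GXZ}, whose main tool is a retarded
endpoint Strichartz estimate that is uniform in the dissipation. Can the same
results be obtained from the classical homogeneous estimate alone? We show that
they can, with no loss in the hypotheses, the norms, or the rates.

The equation is
\begin{equation}\label{eq:cgl}
 \partial_tu-A\Delta u+\mu Cf(u)+ru=0,\qquad (t,x)\in[0,\infty)\times\R^d,
\end{equation}
where $A,C\in\C$, $\operatorname{Re}A\ge0$, $r\ge0$, and, throughout the paper,
\[
 d\in\{3,4,5,6\},\qquad \mu\in\{-1,1\},\qquad f(u)=|u|^pu,\qquad p=\frac4{d-2}.
\]
The choice $(A,C,r)=(-i,-i,0)$ gives the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:nls}
 i\partial_tv-\Delta v+\mu f(v)=0,\qquad v(0)=v_0,
\end{equation}
and $(A,C,r)=(1,1,0)$ gives the nonlinear heat equation
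\begin{equation}\label{eq:heat}
 \partial_th-\Delta h+\mu f(h)=0,\qquad h(0)=h_0.
\end{equation}
For their local theories, see \cite{CW,TV} and \cite{Weissler}, respectively.

Subcritical inviscid limits were studied by Wu~\cite{Wu}, Wang~\cite{Wang}, and
Machihara and Nakamura~\cite{MN}. In the critical defocusing case, Bechouche
and J\"ungel~\cite{BJ} proved weak-$*$ convergence for $H^1$ data, and Huang
and Wang~\cite{HW} proved strong $H^1$ convergence for $H^3$ data. Cheng, Guo,
and Zheng~\cite{CGZ} treated both limits with $A=C$. The closest work
is~\cite{GXZ}, to which the two theorems below are due; we know of no other
proof of them. Table~\ref{tab} compares the arguments.

\begin{table}[ht]
\centering
\caption{Ingredients of the two proofs.}\label{tab}
\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}lXX@{}}
\toprule
Step & Gao--Xin--Zheng~\cite{GXZ} & This paper\\
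\midrule
Duhamel term & Double-endpoint bound, by Whitney and atomic decompositions
 & Minkowski's inequality\\
Inviscid limit & Frequency cutoff and a commutator & One time average\\
Inviscid rate & A second approximation and $H^3$ persistence, separately for
 $d\le4$ and $d\ge5$ & The same average and a bound for $v(t)-v_0$\\
Zero dispersion & Parabolic energy estimates & One multiplier bound\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Main result}

Consider the family
\begin{equation}\label{eq:family}
 \partial_tu^\eps-A_\eps\Delta u^\eps+\mu C_\eps f(u^\eps)+r_\eps u^\eps=0,
 \qquad u^\eps(0)=u_0^\eps,
\end{equation}
with $\operatorname{Re}A_\eps\ge0$ and $r_\eps\ge0$. The normalization
$|A_\eps|=|C_\eps|=1$ of \cite{GXZ} is allowed but not required. The critical
space $\cX^1$ is defined in \eqref{eq:X1}. As in \cite{GXZ}, a maximal $H^1$
mild solution belongs by definition to $C(I;H^1)\cap\cX^1(I)$ for each compact
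interval $I\subset[0,T_{\max})$.

\begin{theorem}[Inviscid limit]\label{thm:inviscid}
Let $v$ be the maximal $H^1$ mild solution of \eqref{eq:nls} with
$v_0\in H^1(\R^d)$, and let $0<T<T_{\max}(v_0)$. Suppose that
$(A_\eps,C_\eps,r_\eps)\to(-i,-i,0)$ and that $u_0^\eps\to v_0$ in $H^1$. Then
for small $\eps$ problem \eqref{eq:family} has exactly one solution
$u^\eps\in C([0,T];H^1)\cap\cX^1([0,T])$, and $u^\eps\to v$ in $\cX^1([0,T])$.

When $v_0\in H^{1+s}(\R^d)$ with $0<s\le2$, one has for small $\eps$
\begin{equation}\label{eq:rate}
 \|u^\eps-v\|_{\cX^1([0,T])}\le K_{v,T,s}\bigl(\|u_0^\eps-v_0\|_{H^1}
 +|A_\eps+i|^{s/2}+|C_\eps+i|+r_\eps\bigr).
\end{equation}
\end{theorem}

\begin{theorem}[Zero-dispersion limit]\label{thm:heat}
Let $h$ be the maximal $H^1$ mild solution of \eqref{eq:heat} with
$h_0\in H^1(\R^d)$, and let $0<T<T_{\max}(h_0)$. Suppose that
$(A_\eps,C_\eps,r_\eps)\to(1,1,0)$ and that $u_0^\eps\to h_0$ in $H^1$. Then
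for small $\eps$ problem \eqref{eq:family} has exactly one solution
$u^\eps\in C([0,T];H^1)\cap\cX^1([0,T])$, and
\begin{equation}\label{eq:heat-rate}
 \|u^\eps-h\|_{\cX^1([0,T])}\le K_{h,T}\bigl(\|u_0^\eps-h_0\|_{H^1}
 +|A_\eps-1|+|C_\eps-1|+r_\eps\bigr).
\end{equation}
In particular, $u^\eps\to h$ in $\cX^1([0,T])$.
\end{theorem}

\begin{remark}
Apart from textbook facts such as Sobolev's inequality, we quote one result. It
is the homogeneous endpoint estimate of Keel and Tao~\cite{KT} for the free
Schr\"odinger group: for $d\ge3$,
\begin{equation}\label{eq:KT}
 \|e^{it\Delta}\phi\|_{L^2(\R;L^{2d/(d-2)}(\R^d))}\le c_d\|\phi\|_{L^2(\R^d)}.
\end{equation}
The Keel--Tao theorem is also an input in \cite{GXZ}. The uniform
double-endpoint estimate established there is neither used nor reproved here.
\end{remark}

\subsection{Main ideas}

We keep the outline of \cite{GXZ}, which is to construct an approximate
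solution and apply a stability estimate uniform in the coefficients. What
changes is the forcing space and the inviscid approximation.

\smallskip
\noindent\emph{The forcing space.}
Since $p\ge1$, the inequalities of H\"older and Sobolev give
\[
 \|f(g)\|_{H^1}\lesssim\|g\|_{H^1}^{p-1}\|g\|_{W^{1,2d/(d-2)}}^2 .
\]
Along a function in $\cX^1$, the right-hand side is integrable in time. The
Duhamel term is therefore a superposition of free solutions, and for these the
dissipation is harmless because the heat flow contracts Lebesgue norms. The
latter remark is standard. Estimating the nonlinearity in an $L^1_t$ norm is
also a known device; for the quintic NLS see \cite[Section~3]{CKSTT}. Our
stability estimate is of the usual long-time type \cite{CKSTT,TV}, and we prove
it with a weighted norm in the manner of Bielecki~\cite{Bielecki}.

\smallskip
\noindent\emph{The inviscid limit.}
The error $(A+i)\Delta v$ loses two derivatives. Put $\delta=|A+i|$ and replace
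$v$ by its Steklov average over $[t,t+\delta]$. The equation converts the
Laplacian into a time derivative, and the time derivative of the average is
$(v(t+\delta)-v(t))/\delta$. The two factors $\delta$ cancel. By stability and
time-translation invariance, the remaining difference is controlled by its value
at $t=0$. Trading two space derivatives for one time derivative goes back to
Kato~\cite{Kato}, and to Pecher~\cite{Pecher} at fractional order. In
\cite{HW,GXZ} it serves to propagate $H^3$ regularity, which we do not need.

\smallskip
\noindent\emph{The zero-dispersion limit.}
Here we use essentially the linear correction of \cite[Section~5]{GXZ}. With
forcing in $L^1_tH^1_x$, it is estimated by Plancherel's theorem.

\section{Preliminaries and common estimates}\label{sec:prelim}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^d)$ and set
\[
 2^*=\frac{2d}{d-2},\qquad q_c=\frac{2(d+2)}{d-2},\qquad
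 r_c=\frac{2d(d+2)}{d^2+4}.
\]
In this section implicit constants depend only on $d$. On a compact interval
$I$, the norm used in \cite{GXZ} is
\begin{equation}\label{eq:X1}
 \|u\|_{\cX^1(I)}=\|u\|_{L^\infty_tH^1_x}+\|u\|_{L^2_tW^{1,2^*}_x}
 +\|\nabla u\|_{L^{q_c}_tL^{r_c}_x}+\|u\|_{L^{q_c}_{t,x}}.
\end{equation}
We work in the Banach space $X(I)=C(I;H^1)\cap L^2(I;W^{1,2^*})$ and put
\[
 \|u\|_{X(I)}=\|u\|_{L^\infty_tH^1_x}+\|u\|_{L^2_tW^{1,2^*}_x},\qquad
 \|u\|_{Z(I)}=\|u\|_{L^{2p}_tL^{pd}_x}+\|u\|_{L^2_tW^{1,2^*}_x}.
\]
With $\theta=2/q_c$ we have $1/q_c=1/r_c-1/d$ and
$1/r_c=(1-\theta)/2+\theta/2^*$. Hence, by Sobolev and H\"older,
\[
 \|u\|_{L^{q_c}_{t,x}}\lesssim\|\nabla u\|_{L^{q_c}_tL^{r_c}_x}
 \le\|\nabla u\|_{L^\infty_tL^2_x}^{1-\theta}
 \|\nabla u\|_{L^2_tL^{2^*}_x}^{\theta}.
\]
Thus $X(I)=C(I;H^1)\cap\cX^1(I)$ with equivalent norms, and it suffices to prove
both theorems in $X$.

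Next apply the Sobolev inequality $\|\psi\|_d\lesssim\|\nabla\psi\|_{d/2}$ to
$\psi=|g|^p$, where $g\in W^{1,2^*}$. Since $p\ge1$ and $p/2^*=2/d$, H\"older's
inequality gives
\begin{equation}\label{eq:GN}
 \|g\|_{pd}^p\lesssim\|g\|_{2^*}^{p-1}\|\nabla g\|_{2^*}.
\end{equation}
Squaring, integrating in time, and using $H^1\subset L^{2^*}$, we get
\begin{equation}\label{eq:ZX}
 \|u\|_{Z(I)}\lesssim\|u\|_{X(I)}.
\end{equation}

\subsection{Uniform linear estimate}

From now on $I=[0,T]$, and the coefficients satisfy
\begin{equation}\label{eq:coeff}
 \operatorname{Re}A\ge0,\qquad |A|\ge\tfrac12,\qquad |C|\le2,\qquad r\ge0.
\end{equation}
This holds for small $\eps$ in both theorems. Let
$S_{A,r}(t)=e^{-rt}e^{tA\Delta}$ and
\[
 \cL_{A,r}(\phi,F)(t)=S_{A,r}(t)\phi+\int_0^tS_{A,r}(t-\tau)F(\tau)\dd\tau .
\]
For $z\in C(I;H^1)$ and $F\in L^1(I;H^{-1})$, the equation
$\partial_tz-A\Delta z+rz=F$ holds in distributions if and only if
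$z=\cL_{A,r}(z(0),F)$, as one sees by taking the Fourier transform in $x$. We
therefore do not distinguish mild from distributional solutions.

We shall use the following fact twice. Let $R(t)$, $t\in I$, be a strongly
continuous family of bounded operators on $H^1$ such that
$\|R(\cdot)\phi\|_{X(I)}\le K\|\phi\|_{H^1}$ for all $\phi\in H^1$. Then
\begin{equation}\label{eq:Mink}
 \Bigl\|R(t)\phi+\int_0^tR(t-\tau)F(\tau)\dd\tau\Bigr\|_{X(I)}
 \le K\bigl(\|\phi\|_{H^1}+\|F\|_{L^1(I;H^1)}\bigr).
\end{equation}
This is Minkowski's inequality for the $\tau$-integral of the functions
$t\mapsto\mathbf 1_{t\ge\tau}R(t-\tau)F(\tau)$. Continuity in $t$ of the
integral follows from dominated convergence.

\begin{lemma}\label{lem:linear}
Uniformly in $T$ and in $A,r$ satisfying \eqref{eq:coeff},
\[
 \|\cL_{A,r}(\phi,F)\|_{X(I)}\lesssim\|\phi\|_{H^1}+\|F\|_{L^1(I;H^1)}.
\]
\end{lemma}

\begin{proof}
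The operators $S_{A,r}(t)$ contract $H^1$ and commute with derivatives, and
$e^{-rt}\le1$. By \eqref{eq:Mink}, it is enough to show that
\[
 J:=\int_0^\infty\|e^{tA\Delta}\phi\|_{2^*}^2\dd t\lesssim\|\phi\|_2^2.
\]
Write $A=a+ib$, so that $\max\{a,|b|\}\ge1/3$. Suppose $|b|\ge1/3$. We have
$e^{tA\Delta}=e^{at\Delta}e^{ibt\Delta}$, and $e^{at\Delta}$ contracts
$L^{2^*}$. Hence \eqref{eq:KT} gives $J\lesssim|b|^{-1}\|\phi\|_2^2$. If instead
$a\ge1/3$, then Sobolev and Plancherel give
\[
 J\lesssim\int_0^\infty\|\nabla e^{tA\Delta}\phi\|_2^2\dd t
 =\frac1{2a}\|\phi\|_2^2.\qedhere
\]
\end{proof}

\subsection{Nonlinear and stability estimates}

\begin{lemma}\label{lem:nonlinear}
For $u,v\in X(I)$,
\[
 \|f(u)-f(v)\|_{L^1(I;H^1)}\lesssim
 \bigl(\|u\|_{Z(I)}+\|v\|_{Z(I)}\bigr)^p\|u-v\|_{X(I)}.
\]
\end{lemma}

\begin{proof}
Put $w=u-v$ and $m=|u|+|v|$. The real derivative $Df$ is smooth away from $0$
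and homogeneous of degree $p\ge1$. Thus $|Df(u)|\lesssim m^p$ and
$|Df(u)-Df(v)|\lesssim m^{p-1}|w|$, where $m^0=1$. By the chain rule,
\[
 |f(u)-f(v)|+|\nabla(f(u)-f(v))|
 \lesssim m^p(|w|+|\nabla w|)+m^{p-1}|w||\nabla v|.
\]
Since $\frac p{pd}+\frac1{2^*}=\frac12$, H\"older's inequality in space yields
\begin{equation}\label{eq:fixed-time}
 \|f(u)-f(v)\|_{H^1}\lesssim\|m\|_{pd}^p\|w\|_{W^{1,2^*}}
 +\|m\|_{pd}^{p-1}\|w\|_{pd}\|\nabla v\|_{2^*}.
\end{equation}
Since $\frac p{2p}+\frac12=1$, H\"older's inequality in time bounds the integral
of each term on the right by $(\|u\|_Z+\|v\|_Z)^p\|w\|_Z$. Now use
\eqref{eq:ZX}.
\end{proof}

The \emph{residual} of $U\in X(I)$ for the coefficients $(A,C,r)$ is the
distribution
\[
 e=\partial_tU-A\Delta U+\mu Cf(U)+rU.
\]

\begin{proposition}\label{prop:stability}
For each $M\ge0$ there are $\rho_*,K_*>0$, depending only on $d$ and $M$, with
the following property. Assume \eqref{eq:coeff}. Let $U\in X(I)$ satisfy
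$\|U\|_{X(I)}\le M$ and have residual $e$, and let $u_0\in H^1$. If
\[
 \rho:=\|u_0-U(0)\|_{H^1}+\|e\|_{L^1(I;H^1)}\le\rho_*,
\]
then \eqref{eq:cgl} has exactly one solution $u\in X(I)$ with $u(0)=u_0$, and
$\|u-U\|_{X(I)}\le K_*\rho$.
\end{proposition}

\begin{proof}
The function $U+w$ is such a solution precisely when $w\in X(I)$ is a fixed
point of
\[
 \Phi(w)=\cL_{A,r}\bigl(u_0-U(0),\,-e-\mu C[f(U+w)-f(U)]\bigr).
\]
For a partition of $I$ into consecutive intervals $I_1,\dots,I_n$, define
\[
 \|w\|_*=\max_j2^{-j}\|w\|_{X(I_j)},\qquad\text{so that}\quad
 \|w\|_*\le\|w\|_{X(I)}\le2^{n+1}\|w\|_*.
\]
Suppose that $w_1,w_2\in X(I)$ satisfy
\begin{equation}\label{eq:small}
 \|U+w_1\|_{Z(I_k)}\le\eta,\qquad\|U+w_2\|_{Z(I_k)}\le\eta
 \qquad(1\le k\le n).
\end{equation}
Apply Lemma~\ref{lem:linear} on $I_1\cup\dots\cup I_j$ and
Lemma~\ref{lem:nonlinear} on each $I_k$. With $c_1=c_1(d)$, this gives
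\[
 \|\Phi(w_1)-\Phi(w_2)\|_{X(I_j)}\le c_1\eta^p\sum_{k\le j}\|w_1-w_2\|_{X(I_k)}
 \le c_1\eta^p2^{j+1}\|w_1-w_2\|_*.
\]
Fix $\eta$ by $c_1\eta^p=1/4$. Then \eqref{eq:small} implies
\begin{equation}\label{eq:contract}
 \|\Phi(w_1)-\Phi(w_2)\|_*\le\tfrac12\|w_1-w_2\|_*.
\end{equation}
The time exponents in $Z$ are finite, so any two fixed points satisfy
\eqref{eq:small} for some partition. This proves uniqueness.

For existence, choose the partition so that it divides
$\int_I(\|U\|_{pd}^{2p}+\|U\|_{W^{1,2^*}}^2)\dd t$ into $n$ equal parts. By
\eqref{eq:ZX}, some $n=n(d,M)$ ensures $\|U\|_{Z(I_k)}\le\eta/2$ for every $k$.
Lemma~\ref{lem:linear} gives $\|\Phi(0)\|_*\le c_2\rho$ with $c_2=c_2(d)$. On
the ball $\|w\|_*\le2c_2\rho$ we have $\|w\|_{X(I)}\le K_*\rho$, where
$K_*=2^{n+2}c_2$. If $\rho_*$ is small, \eqref{eq:ZX} gives
$\|w\|_{Z(I)}\le\eta/2$ on this ball, so \eqref{eq:contract} holds there. Hence
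$\Phi$ maps the ball into itself and has a fixed point in it.
\end{proof}

\section{The inviscid limit}\label{sec:inviscid}

Let $v$ and $T$ be as in Theorem~\ref{thm:inviscid}. Fix
$T'\in(T,T_{\max}(v_0))$ and put $M=\|v\|_{X([0,T'])}$. In this section implicit
constants may also depend on $v$ and $T$. For $0\le\delta\le T'-T$, define
\[
 v^\delta=v(\cdot+\delta)|_I,\qquad
 \omega(\delta)=\sup_{0\le t\le\delta}\|v(t)-v_0\|_{H^1}.
\]
Since $v$ is continuous in $H^1$, we have $\omega(\delta)\to0$ as $\delta\to0$.

\subsection{Time averaging and the residual estimate}

Choose $0<\delta_0\le\min\{1,T'-T\}$ with $\omega(\delta_0)\le\rho_*(d,M)$. The
translate $v^\tau\in X(I)$ solves NLS with initial value $v(\tau)$.
Proposition~\ref{prop:stability}, with $U=v$ and coefficients $(-i,-i,0)$,
therefore gives
\begin{equation}\label{eq:translate}
 \|v^\tau-v\|_{X(I)}\lesssim\omega(\delta)\qquad(0\le\tau\le\delta\le\delta_0).
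\end{equation}

\begin{proposition}\label{prop:average}
Assume \eqref{eq:coeff} and $\delta:=|A+i|\le\delta_0$. Then
$U=\int_0^1v^{\sigma\delta}\dd\sigma$ satisfies $\|U\|_{X(I)}\le M$ and
$\|U-v\|_{X(I)}\lesssim\omega(\delta)$. Its residual for $(A,C,r)$ obeys
\[
 \|e\|_{L^1(I;H^1)}\lesssim\omega(\delta)+|C-A|+r.
\]
\end{proposition}

\begin{proof}
The map $\tau\mapsto v^\tau$ is continuous into $X(I)$, by uniform continuity of
$v$ in $H^1$ and continuity of translations in $L^2_tW^{1,2^*}_x$. Thus $U$ is
well defined in $X(I)$, and its two bounds follow from
$\|v^\tau\|_{X(I)}\le M$ and \eqref{eq:translate}. By
Lemma~\ref{lem:nonlinear}, $G=\int_0^1f(v^{\sigma\delta})\dd\sigma$ is well
defined in $L^1(I;H^1)$, and
\begin{equation}\label{eq:G}
 \|f(U)-G\|_{L^1(I;H^1)}\lesssim\int_0^1\|U-v^{\sigma\delta}\|_{X(I)}\dd\sigma
 \lesssim\omega(\delta).
\end{equation}

Averaging \eqref{eq:nls} gives $\Delta U=i\partial_tU+\mu G$. Consequently,
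\begin{equation}\label{eq:residual}
 e=(1-iA)\partial_tU+\mu A\bigl(f(U)-G\bigr)+\mu(C-A)f(U)+rU.
\end{equation}
Here $|1-iA|=\delta$. If $\delta=0$, the first term vanishes. If $\delta>0$,
then $\partial_tU=(v^\delta-v)/\delta$, and \eqref{eq:translate} gives
\[
 \|(1-iA)\partial_tU\|_{L^1(I;H^1)}=\|v^\delta-v\|_{L^1(I;H^1)}
 \le T\|v^\delta-v\|_{X(I)}\lesssim\omega(\delta).
\]
The second term in \eqref{eq:residual} is bounded by \eqref{eq:G}, since
$|A|\le2$. For the last two, use $\|f(U)\|_{L^1(I;H^1)}\lesssim M^{p+1}$ and
$\|U\|_{L^1(I;H^1)}\le TM$.
\end{proof}

\subsection{Convergence for \texorpdfstring{$H^1$}{H1} data}

\begin{proof}[Proof of Theorem~\ref{thm:inviscid}: convergence]
For small $\eps$, let $U^\eps$ and $e^\eps$ be given by
Proposition~\ref{prop:average} for $(A_\eps,C_\eps,r_\eps)$. Put
\[
 \rho_\eps=\|u_0^\eps-v_0\|_{H^1}+\omega(|A_\eps+i|)+|C_\eps-A_\eps|+r_\eps .
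\]
Then $\rho_\eps\to0$ and
$\|u_0^\eps-U^\eps(0)\|_{H^1}+\|e^\eps\|_{L^1(I;H^1)}\lesssim\rho_\eps$. For
small $\eps$, Proposition~\ref{prop:stability} provides a unique solution
$u^\eps\in X(I)$ of \eqref{eq:family}, and
\begin{equation}\label{eq:master}
 \|u^\eps-v\|_{X(I)}\le\|u^\eps-U^\eps\|_{X(I)}+\|U^\eps-v\|_{X(I)}
 \lesssim\rho_\eps .
\end{equation}
Hence $u^\eps\to v$ in $X(I)$.
\end{proof}

\subsection{The rate for \texorpdfstring{$H^{1+s}$}{H(1+s)} data}

It remains to bound $\omega$. To do so we compare $v$ on $[0,\delta]$ with a
function that is constant in time.

\begin{lemma}\label{lem:modulus}
If $v_0\in H^{1+s}$ with $0<s\le2$, then
$\omega(\delta)\lesssim\delta^{s/2}\|v_0\|_{H^{1+s}}$ for all sufficiently small
$\delta\ge0$.
\end{lemma}

\begin{proof}
We may assume $\delta>0$. Define $g$ by
$\widehat g=\mathbf 1_{\{1+|\xi|^2\le1/\delta\}}\widehat{v_0}$. By Plancherel,
\[
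 \delta^{1/2}\|g\|_{H^2}\le\|g\|_{H^1}\le\|v_0\|_{H^1},\qquad
 \|v_0-g\|_{H^1}+\delta\|g\|_{H^3}\le2\delta^{s/2}\|v_0\|_{H^{1+s}}.
\]
Let $U(t)=g$ on $[0,\delta]$. The first bound and the embedding
$H^2\subset W^{1,2^*}$ show that $\|U\|_{X([0,\delta])}\lesssim\|v_0\|_{H^1}$,
uniformly in $\delta$. The residual of $U$ for $(-i,-i,0)$ is
$e=i\Delta g-i\mu f(g)$. By \eqref{eq:fixed-time}, \eqref{eq:GN}, and
Cauchy--Schwarz in frequency,
\[
 \|f(g)\|_{H^1}\lesssim\|g\|_{pd}^p\|g\|_{W^{1,2^*}}
 \lesssim\|g\|_{H^1}^{p-1}\|g\|_{H^2}^2\le\|g\|_{H^1}^p\|g\|_{H^3}.
\]
Therefore
\[
 \|v_0-g\|_{H^1}+\|e\|_{L^1([0,\delta];H^1)}
 \lesssim\|v_0-g\|_{H^1}+\delta\|g\|_{H^3}
 \lesssim\delta^{s/2}\|v_0\|_{H^{1+s}}.
\]
The constants in Proposition~\ref{prop:stability} do not depend on the length of
the interval. For small $\delta$ the proposition thus applies on $[0,\delta]$
with $u_0=v_0$, and by uniqueness the solution it provides is $v$. We conclude
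that
\[
 \omega(\delta)\le\|v-U\|_{X([0,\delta])}+\|g-v_0\|_{H^1}
 \lesssim\delta^{s/2}\|v_0\|_{H^{1+s}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inviscid}: the rate]
For small $\eps$ we have $|A_\eps+i|\le1$. Since $s\le2$, it follows that
$|C_\eps-A_\eps|\le|C_\eps+i|+|A_\eps+i|^{s/2}$. Inserting this bound and
Lemma~\ref{lem:modulus} into \eqref{eq:master} gives \eqref{eq:rate}.
\end{proof}

\section{The zero-dispersion limit}\label{sec:heat}

Near $A=1$, the error in the linear flow is of order $|A-1|$, with no loss of
derivatives.

\begin{lemma}\label{lem:heat}
If $|A-1|\le1/2$, then, with a constant depending only on $d$,
\[
 \|\cL_{A,0}(\phi,F)-\cL_{1,0}(\phi,F)\|_{X(I)}
 \lesssim|A-1|\bigl(\|\phi\|_{H^1}+\|F\|_{L^1(I;H^1)}\bigr).
\]
\end{lemma}

\begin{proof}
Every point of the segment from $1$ to $A$ has real part at least $1/2$. Hence,
for $y\ge0$,
\[
 |e^{-Ay}-e^{-y}|\le|A-1|\,ye^{-y/2}\le2|A-1|e^{-y/4}.
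\]
Let $R(t)=e^{tA\Delta}-e^{t\Delta}$ and take $y=t|\xi|^2$. By Sobolev,
Plancherel, and the identity $\int_0^\infty|\xi|^2e^{-t|\xi|^2/2}\dd t=2$,
\[
 \|R(\cdot)\phi\|_{X(I)}\lesssim\|R(\cdot)\phi\|_{L^\infty_tH^1_x}
 +\|\nabla R(\cdot)\phi\|_{L^2_tH^1_x}\lesssim|A-1|\|\phi\|_{H^1}.
\]
The lemma now follows from \eqref{eq:Mink}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
Implicit constants may depend on $h$ and $T$. By Lemma~\ref{lem:nonlinear},
$f(h)\in L^1(I;H^1)$. Set $U^\eps=\cL_{A_\eps,0}(h_0,-\mu f(h))$. Since
$h=\cL_{1,0}(h_0,-\mu f(h))$, Lemma~\ref{lem:heat} gives, for small $\eps$,
\begin{equation}\label{eq:Uh}
 \|U^\eps-h\|_{X(I)}\lesssim|A_\eps-1|.
\end{equation}
In particular, $U^\eps$ is bounded in $X(I)$. Its initial value is $h_0$, and
its residual for $(A_\eps,C_\eps,r_\eps)$ is
\[
 e^\eps=\mu C_\eps\bigl(f(U^\eps)-f(h)\bigr)+\mu(C_\eps-1)f(h)+r_\eps U^\eps .
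\]
By Lemma~\ref{lem:nonlinear} and \eqref{eq:Uh},
\[
 \|e^\eps\|_{L^1(I;H^1)}\lesssim|A_\eps-1|+|C_\eps-1|+r_\eps .
\]
For small $\eps$, Proposition~\ref{prop:stability} provides a unique solution
$u^\eps\in X(I)$ of \eqref{eq:family}, with
$\|u^\eps-U^\eps\|_{X(I)}\lesssim\|u_0^\eps-h_0\|_{H^1}+\|e^\eps\|_{L^1(I;H^1)}$.
Together with \eqref{eq:Uh}, this gives \eqref{eq:heat-rate}.
\end{proof}

\end{document}
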